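\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{clm}{Claim}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gal}{Gal}
\newcommand{\CM}{\mathcal{M}}

\title[An elementary proof of GNC]
{An elementary proof of generalized Newelski's conjecture for tame hereditarily amenable flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffmann and Krupi\'nski proved that the Ellis group of a tame, hereditarily amenable flow is isomorphic to the Bohr compactification below its Ellis semigroup. Both of their proofs depend on Glasner's structure theorem for metrizable tame minimal flows and on a forcing argument of Basso and Zucker. We prove the same theorem directly from the definition of tameness, using only the basic algebra of Ellis semigroups and textbook measure theory. The key step is a finite induction, which shows that on a tame minimal flow an element of the Ellis semigroup that moves no nonempty open set off itself sends every point to a point proximal to it. The measured structure of amenable tame minimal flows, their unique ergodicity and, in the metrizable case, their almost automorphy follow quickly.
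\end{abstract}

\maketitle

\section{Introduction}

Let a discrete group $G$ act by homeomorphisms on a nonempty compact Hausdorff space $X$; we call $(X,G)$ a \emph{flow}. The pointwise limits of the maps $x\mapsto gx$ form its \emph{Ellis semigroup} $E$. A minimal left ideal $\CM$ of $E$ and an idempotent $u\in\CM$ determine the \emph{Ellis group} $u\CM$. This group carries the $\tau$-topology, which in general is not Hausdorff.

\subsection{Motivation}
For a group $G$ definable in a structure $M$, Newelski \cite{New09} constructed an epimorphism from the Ellis group of the flow of external types onto the compact group $\bar G/\bar G^{00}_M$, and conjectured that it is injective in well-behaved theories. Chernikov and Simon confirmed this for definably amenable NIP groups \cite[Theorem 1.5]{CS18}. Hoffmann and Krupi\'nski \cite{HK26b} then found a purely dynamical form of the question, the \emph{Generalized Newelski's Conjecture} (GNC). In it, $\bar G/\bar G^{00}_M$ is replaced by the universal continuous epimorphism $w\colon E\to B$ onto a compact group, called the \emph{Bohr compactification of $G$ below $E$}, and Newelski's map becomes
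$$\widehat\theta:=w|_{u\CM}\colon u\CM\longrightarrow B .$$
Their solution draws on deep structure theory. The aim of this note is to show that none of that theory is needed.

\subsection{Main results}
The definitions are recalled in Sections \ref{sec:prelim} and \ref{sec:bohr}. We give a new proof of the following result, in which $X$ need not be metrizable or minimal and $G$ need not be countable.

\begin{theorem}[Theorem 1.2 in \cite{HK26b}]\label{thm:main}
For every tame and hereditarily amenable flow $(X,G)$, the map $\widehat\theta\colon (u\CM,\tau)\to B$ is an isomorphism of topological groups.
\end{theorem}

The whole difficulty is injectivity. Suppose that $p\in E$ and $w(p)=e_B$, and let $Y$ be a minimal subflow of $X$. The proof has two steps.
\begin{enumerate}
\item Given an invariant measure $\mu$ on $Y$, the semigroup $E$ acts on $L^2(\mu)$ through a compact group, so $p$ acts trivially. Therefore $pO\cap O\neq\emptyset$ for every nonempty open $O\subseteq Y$ (Subsection \ref{subsec:measure}).
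\item This property forces $py$ to be proximal to $y$ for \emph{every} $y\in Y$ (Subsection \ref{subsec:key}).
\end{enumerate}
When $p\in u\CM$, it follows at once that $p=u$.

In Section \ref{sec:structure}, we deduce the second main result of \cite{HK26b}: an amenable tame minimal flow is measurably isomorphic to a homogeneous space of $B$. The same argument recovers its unique ergodicity \cite[Theorem 4.2]{HK26a} and, for metrizable flows, its almost automorphy \cite[Corollary 5.4]{Gla18}.

\subsection{Earlier proofs and related work}
The only earlier proofs of Theorem \ref{thm:main} known to us are the two in \cite{HK26b}. Both need the fact that Ellis groups of tame flows are Hausdorff. For metrizable flows, Chernikov, Gannon and Krupi\'nski \cite{CGK26} derived this from Glasner's structure theorem \cite{Gla18}; Basso and Zucker \cite[Theorem 11.7]{BZ24} removed metrizability by forcing. Both proofs also need the transfer of hereditary amenability from $X$ to $E$, proved in \cite{HK26a}. On top of that, the dynamical proof uses the density of $u\CM$ in $\CM$ and the theory of group extensions, while the analytic proof uses unique ergodicity of $\CM$ and the Peter--Weyl theorem. We use none of these results. In particular, for the flows in Theorem \ref{thm:main}, Hausdorffness of $u\CM$ comes out as a consequence.

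Several of our ingredients are not new, although we prove them in full. Lemma \ref{lem:split} is the standard construction of an independent sequence, familiar from \cite{Ros74,BFT78}. Independence was applied to the structure of tame minimal flows of abelian groups by Huang \cite{Hua06} and by Kerr and Li \cite{KL07}. Lemma \ref{lem:L2} is a special case of results of Bourgain, Fremlin and Talagrand \cite{BFT78,Tal84}, and its proof follows their method. The idea of factoring the Koopman representation through $B$ (Proposition \ref{prop:koopman}) is taken from the proof of \cite[Lemma 5.1]{HK26b}, where it is applied to a measure on $\CM$. Section \ref{sec:bohr} contains formalities, essentially covered by \cite[Section 3]{HK26b}.

Our contribution is step (2), that is, Lemma \ref{lem:key} and Corollary \ref{cor:proximal}. It converts an almost everywhere statement into a statement about all points, and so lets us work with the given measures on subflows of $X$. A Baire category statement, generic compact domination, plays a comparable role in the model-theoretic proof of \cite{CS18}.

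\section{Preliminaries}\label{sec:prelim}

\subsection{Flows and measures}
Compact spaces and compact groups are Hausdorff. By a \emph{measure} we mean the completion of a regular Borel probability measure. So a set is \emph{null} if it is contained in a Borel set of measure zero, and a non-null set need not be measurable. The spaces $C(X)$ and $L^2(\mu)$ consist of real-valued functions. By regularity, $C(X)$ is dense in $L^2(\mu)$.

A flow is \emph{amenable} if it carries a $G$-invariant measure, and \emph{hereditarily amenable} if all its subflows (nonempty closed invariant subsets) do. It is \emph{minimal} if all orbits are dense. In a minimal flow, finitely many translates of any nonempty open set cover the space, so such a set has positive measure for every invariant measure.

\subsection{Ellis semigroups}
Fix a flow $(X,G)$ with Ellis semigroup $E\subseteq X^X$. We use the same letter for an element of $G$ and for its image in $E$. The space $E$ is compact, $G$ is dense in it, and the maps $p\mapsto px$ and $p\mapsto pq$ are continuous for all $x\in X$ and $q\in E$. Hence $Ex=\overline{Gx}$, and every subflow is $E$-invariant. Points $x,y\in X$ are \emph{proximal} if $px=py$ for some $p\in E$.

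The following is all that we quote from topological dynamics.

\begin{fact}[Ellis; see Chapter I of \cite{Gla76}]\label{fact:ellis}
The semigroup $E$ has a minimal left ideal. Every minimal left ideal $\CM$ is closed, satisfies $Ep=\CM$ for all $p\in\CM$, and contains an idempotent. For each idempotent $u\in\CM$, the set $u\CM$ is a group with neutral element $u$.
\end{fact}

We fix such $\CM$ and $u$. Note that $upu\in u\CM$ for all $p\in E$.

\begin{remark}\label{rem:ellis}
\begin{enumerate}
\item For every $x\in X$, the set $\CM x$ is a minimal subflow.
\item Proximal points which are both fixed by $u$ are equal.
\end{enumerate}
\end{remark}

\begin{proof}
(1) For $p\in\CM$, the orbit closure of $px$ is $Epx=\CM x$.

(2) If $ux=x$, $uy=y$ and $px=py$, then $(upu)x=(upu)y$. Applying the inverse of $upu$ in $u\CM$ gives $ux=uy$, that is, $x=y$.
\end{proof}

The \emph{$\tau$-topology} on $u\CM$ is defined by its closure operator. For $A\subseteq u\CM$, the set $\cl_\tau(A)$ consists of those $q\in u\CM$ for which there are nets $(g_i)$ in $G$ and $(a_i)$ in $A$ with $g_i\to u$ and $g_ia_i\to q$ in $E$.

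\subsection{Tameness}
We use the same definition as \cite{HK26b}.

\begin{definition}\label{def:tame}
A sequence $(f_n)_{n<\omega}$ in $C(X)$ is \emph{independent} if for some reals $a<b$ the following holds: whenever $P,Q\subseteq\omega$ are finite and disjoint, some $x\in X$ satisfies $f_n(x)<a$ for all $n\in P$ and $f_n(x)>b$ for all $n\in Q$. The flow $(X,G)$ is \emph{tame} if no sequence $(f\circ g_n)_{n<\omega}$ with $f\in C(X)$ and $g_n\in G$ is independent.
\end{definition}

A \emph{separated pair} is a pair $(U,V)$ of open subsets of $X$ with disjoint closures. When such a pair is given, we say that $g\in G$ \emph{splits} a set $O\subseteq X$ if $gO$ meets both $U$ and $V$. Tameness will be used only through the next lemma.

\begin{lemma}\label{lem:split}
Let $(X,G)$ be tame, $(U,V)$ a separated pair, and $L$ any nonempty subset of $X$. Then there are finitely many nonempty relatively open subsets of $L$ such that no element of $G$ splits all of them.
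\end{lemma}

\begin{proof}
Suppose not. We choose $g_0,g_1,\ldots\in G$ so that for each $n$ the $2^n$ sets
$$L\cap\bigcap_{i<n}g_i^{-1}W_i,\qquad\text{where } W_0,\dots,W_{n-1}\in\{U,V\},$$
are nonempty. For $n=0$ this holds since $L\neq\emptyset$. If it holds for $n$, take for $g_n$ an element which splits all these relatively open sets. By Urysohn's lemma, some $f\in C(X)$ equals $0$ on $U$ and $1$ on $V$. Then $(f\circ g_n)_{n<\omega}$ is independent, a contradiction.
\end{proof}

\section{The Bohr compactification below the Ellis semigroup}\label{sec:bohr}

In this section, $(X,G)$ is an arbitrary flow.

\begin{definition}\label{def:bohr}
A \emph{compactification of $G$ below $E$} is a continuous semigroup epimorphism $v\colon E\to K$ onto a compact group. The \emph{Bohr compactification of $G$ below $E$} is a compactification $w\colon E\to B$ such that every compactification $v\colon E\to K$ is the composition of $w$ with a continuous homomorphism $B\to K$.
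\end{definition}

To obtain $w$, map $E$ diagonally into the product of a set of representatives of all compactifications. The image of $E$ is the closure of the image of $G$, so it is a compact group.

\begin{remark}
In \cite[Subsection 3.1]{HK26b}, a compactification below $E$ is given by a homomorphism $c\colon G\to K$ and a continuous surjection $v\colon E\to K$ with $v(\id_X)=e_K$ and $v(gq)=c(g)v(q)$. This is the same notion. Indeed, these conditions give $c(g)=v(g)$, and the identity $v(pq)=v(p)v(q)$ extends from $p\in G$ to $p\in E$ by continuity; the converse is clear. Moreover, the left continuous action of $E$ on $B$ extending that of $G$ is $p\cdot b=w(p)b$. Thus the map $\eta\mapsto\eta\cdot e_B$, which is the definition of $\widehat\theta$ in \cite{HK26b}, equals $w|_{u\CM}$.
\end{remark}

\begin{lemma}\label{lem:formal}
The map $\widehat\theta$ is a group epimorphism, and $w[\cl_\tau(A)]=\overline{w[A]}$ for every $A\subseteq u\CM$. Hence, if $\widehat\theta$ is injective, then it is an isomorphism of topological groups.
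\end{lemma}

\begin{proof}
Being idempotent, $w(u)$ equals $e_B$. So $w(upu)=w(p)$ for all $p\in E$, and the homomorphism $\widehat\theta$ is onto.

If $g_i\to u$, $a_i\in A$ and $g_ia_i\to q$, then $w(a_i)=w(g_i)^{-1}w(g_ia_i)\to w(q)$. This shows that $w[\cl_\tau(A)]\subseteq\overline{w[A]}$.

Conversely, by compactness, each element of $\overline{w[A]}$ has the form $w(a)=w(ua)$ for some $a\in\overline A\subseteq\CM$. It is enough to check that $ua\in\cl_\tau(A)$. Let $P\ni u$ and $Q\ni ua$ be open in $E$. As $p\mapsto pa$ is continuous, some $g\in G$ lying in $P$ satisfies $ga\in Q$. As $p\mapsto gp$ is continuous, some $a'\in A$ satisfies $ga'\in Q$. These choices, indexed by the pairs $(P,Q)$, form the required nets.

Finally, a bijection which respects closures is a homeomorphism.
\end{proof}

\section{The generalized Newelski's conjecture}\label{sec:gnc}

From now on, $(X,G)$ is tame. The two steps of the proof are linked by the following notion.

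\begin{definition}
Let $Y$ be a subflow of $X$. An element $p\in E$ is \emph{non-displacing on $Y$} if $pO\cap O\neq\emptyset$ for every nonempty relatively open $O\subseteq Y$. The set of such elements is denoted by $N(Y)$.
\end{definition}

Since $G$ acts on $Y$ by homeomorphisms, $gN(Y)g^{-1}=N(Y)$ for every $g\in G$.

\subsection{Invariant measures and the kernel}\label{subsec:measure}

\begin{lemma}\label{lem:L2}
Let $\mu$ be a measure on $X$ and $f\in C(X)$. Then $f\circ p$ is $\mu$-measurable for every $p\in E$, and $p\mapsto f\circ p$ is a norm continuous map from $E$ to $L^2(\mu)$.
\end{lemma}

\begin{proof}
We first identify weak limits.

\begin{clm}
If a net $(g_i)$ in $G$ converges to $p\in E$, and $f\circ g_i$ converges weakly in $L^2(\mu)$ to a Borel function $h$, then $f\circ p=h$ outside a null set.
\end{clm}

\begin{proof}[Proof of the claim]
Suppose not. After changing the signs of $f$ and $h$ if necessary, we find rationals $a<b$ such that
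$$S:=\{x\in X: f(px)<a \text{ and } h(x)>b\}$$
is not null. Let $W$ be the union of all open sets whose intersection with $S$ is null. Each compact subset of $W$ meets $S$ in a null set, and by regularity $W$ is the union of countably many compact sets and a null set. So $W\cap S$ is null. It follows that $L:=S\setminus W$ is nonempty and has no nonempty relatively open null subset.

Let $O$ be a nonempty relatively open subset of $L$. The Borel set $C:=\overline O\cap\{h>b\}$ contains $O$, so $\mu(C)>0$ and
$$\int_C f\circ g_i\,d\mu\longrightarrow\int_C h\,d\mu>b\,\mu(C).$$
Thus, for all large $i$, the continuous function $f\circ g_i$ exceeds $b$ somewhere on $\overline O$, and hence somewhere on $O$. On the other hand, for any fixed $x\in O$ we have $f(g_ix)\to f(px)<a$. Therefore $g_i$ splits $O$ for all large $i$, with respect to the separated pair $(\{f<a\},\{f>b\})$. Any finitely many such sets $O$ are then split by a single $g_i$, contrary to Lemma \ref{lem:split}.
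\end{proof}

Let $p\in E$, and let $(g_i)$ be any net in $G$ converging to $p$. The net $(f\circ g_i)$ lies in a closed ball of $L^2(\mu)$, which is weakly compact. By the claim applied to subnets, each of its weak cluster points equals $f\circ p$ almost everywhere. So $f\circ p$ is measurable and $f\circ g_i\to f\circ p$ weakly. Applying this to $f^2$ and integrating, we get $\|f\circ g_i\|_2\to\|f\circ p\|_2$. Hence $f\circ g_i\to f\circ p$ in norm.

Consequently, for each $\varepsilon>0$ there is an open neighborhood $P$ of $p$ such that $\|f\circ g-f\circ p\|_2\leqslant\varepsilon$ for all $g\in G$ lying in $P$. Each $q\in P$ is a limit of such $g$, so the previous paragraph applied to $q$ gives $\|f\circ q-f\circ p\|_2\leqslant\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:koopman}
Let $\mu$ be an invariant measure on $X$. If $p\in E$ and $w(p)=e_B$, then for each $f\in C(X)$ we have $f\circ p=f$ almost everywhere.
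\end{proposition}

\begin{proof}
For $f\in C(X)$, the equality $\|f\circ q\|_2=\|f\|_2$ holds for $q\in G$, and so by Lemma \ref{lem:L2} for all $q\in E$. Hence $f\mapsto f\circ q$ induces a linear isometry $T_q$ of $L^2(\mu)$ into itself. Give the semigroup of all such isometries the strong operator topology. On isometries, this is the topology of pointwise convergence on the dense subspace $C(X)$, and composition is jointly continuous, because
$$\|ST\xi-S_0T_0\xi\|_2\leqslant\|T\xi-T_0\xi\|_2+\|ST_0\xi-S_0T_0\xi\|_2 .$$
By Lemma \ref{lem:L2}, the map $q\mapsto T_q$ is continuous, so $K:=\{T_q:q\in E\}$ is compact. The identity $T_{qr}=T_rT_q$ holds for $q\in G$ and $r\in E$, since then $f\circ q\in C(X)$ for all $f\in C(X)$. Both sides are continuous in $q$, so it holds for all $q,r\in E$.

The set $R:=\{(S,T)\in K^2: ST=TS=I\}$ is compact. Its first projection contains $T_g$ for every $g\in G$, and thus equals $K$. So $K$ is a group, and its inversion is continuous because its graph $R$ is compact. We have shown that $q\mapsto T_q^{-1}$ is a compactification of $G$ below $E$. It factors through $w$, and therefore $T_p=I$.
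\end{proof}

\begin{cor}\label{cor:kernel}
Let $Y$ be an amenable minimal subflow of $X$. If $p\in E$ and $w(p)=e_B$, then $p\in N(Y)$.
\end{cor}

\begin{proof}
Take an invariant measure on $Y$ and regard it as a measure on $X$. Given a nonempty relatively open $O\subseteq Y$, choose $f\in C(X)$ which vanishes on $Y\setminus O$ but not on all of $Y$. The set $\{y\in Y:f(y)\neq0\}$ has positive measure, so by Proposition \ref{prop:koopman} it contains a point $y$ with $f(py)=f(y)$. As $py\in Y$, both $y$ and $py$ belong to $O$.
\end{proof}

\subsection{Non-displacing elements and proximality}\label{subsec:key}
No measures are involved in this subsection. The idea is that an element of $G$ close enough to a non-displacing element can split one more open set without undoing the finitely many splittings already achieved.

\begin{lemma}\label{lem:key}
For every subflow $Y$ and every separated pair $(U,V)$, the set
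$$D_Y(U,V):=\{y\in Y\cap U: py\in V\text{ for some }p\in N(Y)\}$$
is nowhere dense in $Y$.
\end{lemma}

\begin{proof}
In this proof, ``open'' means open in $Y$. Suppose that $D_Y(U,V)$ is dense in a nonempty open set $L$. Intersecting $L$ with $U$, we may assume that $L\subseteq U$. Let $O_1,\dots,O_n$ be any nonempty open subsets of $L$. We show by induction on $k\leqslant n$ that for some $g\in G$ all the open sets
\begin{equation}\label{eq:sets}
gO_i\cap L\quad(1\leqslant i\leqslant n),\qquad\qquad gO_i\cap V\quad(1\leqslant i\leqslant k)
\end{equation}
are nonempty. For $k=n$, such a $g$ splits every $O_i$, which contradicts Lemma \ref{lem:split}.

For $k=0$, take the neutral element. Suppose that $g$ works for some $k<n$. By density, there are $y\in gO_{k+1}\cap L$ and $p\in N(Y)$ with $py\in V$. As $p$ is non-displacing, each set $W$ listed in \eqref{eq:sets} contains a point $y_W$ with $py_W\in W$. These are finitely many open conditions on $p$, so they are also satisfied by some $h\in G$:
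$$hy\in V,\qquad hy_W\in W\ \text{ for each $W$ listed in \eqref{eq:sets}}.$$
The first condition shows that $hgO_{k+1}$ meets $V$. The others show that $hgO_i$ meets $L$ for all $i\leqslant n$ and meets $V$ for all $i\leqslant k$. So $hg$ works for $k+1$.
\end{proof}

\begin{cor}\label{cor:proximal}
If $Y$ is a minimal subflow and $p\in N(Y)$, then $y$ and $py$ are proximal for every $y\in Y$.
\end{cor}

\begin{proof}
Otherwise, the compact set $\{(qy,qpy):q\in E\}$ misses the diagonal of $X^2$. It is then covered by finitely many rectangles $U_j\times V_j$, where each $(U_j,V_j)$ is a separated pair. Given $g\in G$, choose $j$ with $(gy,gpy)\in U_j\times V_j$. The element $gpg^{-1}\in N(Y)$ sends $gy$ to $gpy$, so $gy\in D_Y(U_j,V_j)$. By Lemma \ref{lem:key}, the orbit $Gy$ is thus covered by finitely many nowhere dense subsets of $Y$. This is impossible, as $Gy$ is dense in $Y$.
\end{proof}

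\subsection{Proof of GNC}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:formal}, it suffices to show that $\widehat\theta$ has trivial kernel. Let $\eta\in u\CM$ satisfy $w(\eta)=e_B$, and let $x\in X$. The subflow $Y:=\CM x$ is minimal by Remark \ref{rem:ellis}(1) and amenable by assumption. Corollary \ref{cor:kernel} gives $\eta\in N(Y)$. By Corollary \ref{cor:proximal}, the points $ux\in Y$ and $\eta ux=\eta x$ are proximal. Both are fixed by $u$, so $\eta x=ux$ by Remark \ref{rem:ellis}(2). Since $x$ was arbitrary, $\eta=u$.
\end{proof}

\begin{remark}
The version for ambits \cite[Theorem 4.4]{HK26b} is a special case. It concerns a tame amenable flow $\mathcal A$ with a distinguished dense orbit and a left continuous semigroup operation $*$ extending the action. Left multiplication identifies such an $\mathcal A$ with its Ellis semigroup. Moreover, $\mathcal A$ is hereditarily amenable: if $y$ lies in a subflow $Y$, then the continuous $G$-map $a\mapsto a*y$ pushes an invariant measure on $\mathcal A$ forward to $Y$.
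\end{remark}

\section{Consequences for the structure of amenable tame flows}\label{sec:structure}

Let $(X,G)$ now be minimal, tame and amenable, and fix $x_0\in X$ with $ux_0=x_0$. Following \cite[Subsection 5.2]{HK26b}, put
$$\gal_B:=w[\{\eta\in u\CM:\eta x_0=x_0\}].$$
This subgroup of $B$ is closed, since it equals $w[\{p\in E:px_0=x_0\}]$ (replace $p$ by $upu$). Let $\mathfrak h$ be the unique $B$-invariant measure on $B/\gal_B$. For $p,q\in E$, the injectivity of $\widehat\theta$ gives
$$w(p)\gal_B=w(q)\gal_B\iff (uqu)^{-1}(upu)x_0=x_0\iff upx_0=uqx_0 .$$
Hence $\rho(px_0):=w(p)\gal_B$ defines a surjective $G$-map $\rho\colon X\to B/\gal_B$, and
\begin{equation}\label{eq:fibres}
\rho(x)=\rho(x')\iff ux=ux'.
\end{equation}
The map $\rho$ is continuous, because $p\mapsto px_0$ is a quotient map from $E$ onto $X$.

\subsection{Measured structure}

\begin{theorem}[Theorem 4.2 in \cite{HK26a} and Theorem 1.5 in \cite{HK26b}]\label{thm:measured}
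The flow $(X,G)$ has exactly one invariant measure $\mu$. Composition with $\rho$ is a normal, trace-preserving, $G$-equivariant $*$-isomorphism
$$L^\infty(B/\gal_B,\mathfrak h;\mathbb C)\longrightarrow L^\infty(X,\mu;\mathbb C).$$
\end{theorem}

\begin{proof}
Let $\mu$ be any invariant measure on $X$. Then $\rho_*\mu$ is invariant under the dense subgroup $w[G]$, hence under $B$, so $\rho_*\mu=\mathfrak h$.

Let $f\in C(X)$. By \eqref{eq:fibres}, there is a bounded function $F$ on $B/\gal_B$, not depending on $\mu$, with $f\circ u=F\circ\rho$. Proposition \ref{prop:koopman} applied to $u$ gives $f=F\circ\rho$ almost everywhere. Choose compact sets $C_n\subseteq X$ on which this equality holds, with $\mu(C_n)\to1$. As $\rho\colon C_n\to\rho[C_n]$ is a quotient map, the restriction of $F$ to $\rho[C_n]$ is continuous. Since $\mathfrak h(\rho[C_n])\geqslant\mu(C_n)$, it follows that $F$ is $\mathfrak h$-measurable. Thus $\int f\,d\mu=\int F\,d\mathfrak h$, which determines $\mu$.

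We have also shown that the range of the isometry $L^2(\mathfrak h)\to L^2(\mu)$, $F\mapsto F\circ\rho$, contains $C(X)$, so this isometry is onto. It preserves distributions, so it restricts to a bijection between the $L^\infty$-spaces. This bijection respects products, integrals and the action of $G$. It is an order isomorphism, and hence normal. Complexifying finishes the proof.
\end{proof}

\subsection{Topological structure}
Lemma \ref{lem:key} also controls the fibres of $\rho$. For metrizable $X$, the next statement is Glasner's theorem \cite[Corollary 5.4]{Gla18}; for abelian $G$, see the earlier \cite{Hua06,KL07,Gla07}. Non-metrizable versions of Glasner's results are discussed in \cite[Section 11]{BZ24}, and further ones, by Hoffmann and Zucker, are announced in \cite{HK26b}. We therefore make no claim of priority for the statement.

\begin{proposition}
Every nonempty open subset of $X$ contains a fibre of $\rho$. If $X$ is metrizable, then $\rho^{-1}(\rho(x))=\{x\}$ for comeagre many $x\in X$.
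\end{proposition}

\begin{proof}
First we check that if $\rho(x)=\rho(x')$, then $px=x'$ for some $p\in N(X)$. By minimality, there is $q\in E$ with $qux=x'$. Put $\eta:=uqu$. By \eqref{eq:fibres}, $\eta x=ux'=ux$, so $\eta^{-1}x=ux$. Then $p:=q\eta^{-1}$ satisfies $px=x'$ and $w(p)=e_B$, and Corollary \ref{cor:kernel} gives $p\in N(X)$.

Consequently, if $(U,V)$ is a separated pair and $x\in U\setminus D_X(U,V)$, then the fibre through $x$ misses $V$. Given a nonempty open $O\subseteq X$, choose a separated pair with $U\neq\emptyset$ and $X\setminus O\subseteq V$. By Lemma \ref{lem:key}, there is a point $x$ as above, and its fibre lies in $O$.

If $X$ is metrizable, the complement of the diagonal in $X^2$ is covered by countably many rectangles $U_n\times V_n$, where each $(U_n,V_n)$ is a separated pair. Every $x$ outside the meagre set $\bigcup_n D_X(U_n,V_n)$ is then the only point of its fibre.
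\end{proof}

\end{document}
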